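# EXACT BANDWIDTH RANGES FOR SPECIFICATION TESTING IN NONSTATIONARY TIME SERIES AUTOREGRESSION

Claude

*Autonomous unpublished manuscript*

This paper determines the bandwidths $h$ for which the kernel test of a random walk against a nonlinear autoregression is asymptotically standard normal. For errors with finite variance and a bounded density, and sample size $T$, this happens if and only if $T^{3/2}h\to\infty$ and $h/\sqrt T\to0$. We then remove all smoothness conditions. The normal limit holds for every error law with finite variance if and only if $\liminf T^{5/6}h>0$ and $h/\sqrt T\to0$. The exact range is also found for every higher moment. These results concern residuals formed under the null hypothesis. With Nadaraya–Watson residuals, we show that the statistic can diverge.

**1. Introduction.** Unit root tests in linear autoregression go back to Dickey and Fuller (1979). Kernel specification tests were developed for independent and stationary data [Zheng (1996), Gao (2007)], and kernel estimation has been extended to null recurrent series [Karlsen and Tjøstheim (2001)]. Gao, King, Lu and Tjøstheim (2009a) joined these lines of work. In the model

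$$X_t=g(X_{t-1})+u_t,\qquad t=1,\dots,T,\qquad X_0=0,\tag{1.1}$$

with independent and identically distributed (i.i.d.) errors, they proposed a self-normalized kernel statistic for

$$H_0:\ P(g(X_{t-1})=X_{t-1})=1\quad\text{for all }t\ge1.\tag{1.2}$$

Their Theorem 2.2 asserts a standard normal limit. It assumes a smooth symmetric error density, a fourth moment, and a bandwidth between $T^{-1/2}$ and $T^{-3/10}$. Gao et al. (2009b) treat an exogenous regressor.

The closest later result is due to Wang and Phillips (2012). In the present setting it removes symmetry. It requires a fourth moment, a characteristic function that is $o(1/|v|)$ at infinity, $Th^2\to\infty$ and $Th^4\log^2T\to0$. They describe the first bandwidth condition as necessary, and the second as hard to relax unless the regressor is exogenous. Wang (2014) gives a general martingale limit theorem for problems of this kind. To our knowledge, all normal limits available for the autoregressive statistic need a smooth error law, $h\to0$ and $Th^2\to\infty$. Nonsmooth designs have been studied for independent data by Kankanala and Zinde-Walsh (2022). A related quadratic form, for a lattice walk with charges independent of the walk, appears in Chen (2008).

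This paper makes four contributions.

(i) For errors with finite variance and a bounded density, it shows that the normal limit holds exactly when $T^{-3/2}\ll h\ll T^{1/2}$. This includes fixed and diverging bandwidths, and bandwidths at which most observations have no neighbour.

(ii) It proves the normal limit for arbitrary error laws with finite variance, including lattice and singular laws.

(iii) For each $p\ge2$, it finds the exact range that is valid for all laws with $p$ moments. The lower endpoint moves from $T^{-5/6}$ at $p=2$ to $T^{-1}$ at $p=3$, and stays there.

(iv) It shows that the choice of residuals matters. We use the null residuals $X_t-X_{t-1}$. The resulting statistic is the leading term in (2.5) of Gao et al. (2009a), and is the form used by Wang and Phillips (2012). Theorem 2.2 of Gao et al. (2009a) is printed with Nadaraya–Watson residuals, and in that form it is false.

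Section 2 gives the limit theorem, and Section 3 derives the exact ranges. Section 4 contains three counterexamples, and Section 5 concludes. The technical lemmas are proved in the Appendix.

**2. Nonparametric unit root test.** We work under $H_0$ throughout, so that $u_t=X_t-X_{t-1}$ is observed. For a kernel $K$ and nonrandom $h=h_T>0$, put $K_{st}=K((X_{t-1}-X_{s-1})/h)$ and

$$M_T=\sum_{1\le s<t\le T}u_su_tK_{st},\qquad V_T^2=\sum_{1\le s<t\le T}u_s^2u_t^2K_{st}^2,\qquad L_T=\frac{M_T}{V_T},\tag{2.1}$$

with $L_T=0$ when $V_T=0$. Write $b=T^{3/4}h^{1/2}$.

ASSUMPTION 2.1. (i) The $u_t$ are i.i.d., with $Eu_1=0$ and $0<Eu_1^2<\infty$.

(ii) $K$ is a symmetric Borel function, and $c_0I(|x|\le c_0)\le K(x)\le C_0I(|x|\le1)$ for some $c_0,C_0>0$.

ASSUMPTION 2.2. We have $h/\sqrt T\to0$, and one of the following holds.

(i) $Th\to\infty$, and $E[|u_1|;|u_1|>\varepsilon b]=o(b^2/T)$ for every $\varepsilon>0$.

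(ii) $u_1$ has a bounded density, and $T^{3/2}h\to\infty$.

REMARK 2.1. Finite variance alone implies Assumption 2.2(i) when $\liminf T^{5/6}h>0$. Under (ii), the sample sizes with $h\ge T^{-2/3}$ therefore satisfy (i). By passing to subsequences, we need only treat *Case I*, where (i) holds, and *Case II*, where (ii) holds and $\sqrt Th\to0$. Rescaling $u_t$ and $h$, we take $Eu_1^2=1$, except in Examples 4.1 and 4.2.

Let $S_k=u_1+\dots+u_k$, and define

$$\kappa_k=E[u_1^2K^2(S_k/h)],\qquad G_n=\sum_{k=1}^n\kappa_k,\qquad G=G_T,\qquad B^2=TG.$$

Unless stated otherwise, the positive constants $c,C$ depend only on $K$ and the error law, and inequalities hold for all large $T$.

THEOREM 2.1. *Under Assumptions 2.1 and 2.2, $EM_T^2\sim EV_T^2\asymp B^2\ge cT^{3/2}h$. Moreover, $V_T/B$ and $B/V_T$ are bounded in probability.*

The proof is at the end of the Appendix. For nonsmooth laws, $B^2$ can be of larger order than $T^{3/2}h$, so the next proof does not rely on a local time limit.

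THEOREM 2.2. *Under Assumptions 2.1 and 2.2, $L_T\to_DN(0,1)$.*

PROOF. Put

$$Y_t=\sum_{s<t}u_sK_{st},\qquad D_t=\sum_{s<t}u_s^2K_{st}^2,\qquad W=\sum_{t=1}^TD_t.$$

Then $M_T=\sum_tY_tu_t$ is a martingale for $\mathcal F_t=\sigma(u_1,\dots,u_t)$. We enlarge the filtration so that its variance is nearly known at time zero. This follows the idea of Theorem 3.4 of Hall and Heyde (1980), which Gao et al. (2009a) use with a different $\sigma$-field.

By Lemma A.4, there are positive $\delta_T\to0$ with

$$\max_tEY_t^2\le CG,\qquad \sum_{t,t'}|EY_tY_{t'}|\le\delta_T^2T^2G.\tag{2.2}$$

Choose integers $m\to\infty$ with $m\delta_T\to0$ and $m\le\sqrt T$. Let $t_j=\lfloor jT/m\rfloor$, $I_j=(t_{j-1},t_j]$ and $\mathcal G=\sigma(X_{t_1},\dots,X_{t_m})$. For $t\in I_j$, put $n_t=t_j-t+1$. Exchangeability gives

$$\bar u_t:=E[u_t\mid\mathcal F_{t-1}\vee\mathcal G]=(u_t+\dots+u_{t_j})/n_t.$$

Since $\bar u_t$ is independent of $Y_t$,

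$$E\sum_tY_t^2\bar u_t^2\le CGm\log T=o(B^2).\tag{2.3}$$

Next, $\sum_tY_t\bar u_t=\sum_j\sum_{r\in I_j}u_r\sum_{t\in I_j,\,t\le r}Y_t/n_t$ is a sum of martingale differences for $(\mathcal F_r)$. Hence

$$E\Big(\sum_tY_t\bar u_t\Big)^2=\sum_j\sum_{t,t'\in I_j}\frac{EY_tY_{t'}}{\max(n_t,n_{t'})}\le Cm\delta_TB^2=o(B^2).\tag{2.4}$$

Here we used the first bound in (2.2) when the denominator is at most $\delta_TT$, and the second otherwise.

Let $\eta^2=\max\{E[W\mid\mathcal G],\varepsilon_T^2B^2\}$, where $\varepsilon_T\downarrow0$. Lemma A.5 gives $W/\eta^2\to_P1$ and $B/\eta=O_P(1)$. The variables $\xi_t=Y_t(u_t-\bar u_t)/\eta$ are martingale differences for $(\mathcal F_t\vee\mathcal G)$. If $\varepsilon_T$ decreases slowly enough, (2.3) and Lemma A.6 give

$$E\max_t\xi_t^2\to0,\qquad\sum_t\xi_t^2\to_P1.$$

Every martingale difference array with these two properties satisfies $\sum_t\xi_t\to_DN(0,1)$ [McLeish (1974), Theorem 2.3]. By (2.4), $M_T/\eta$ has the same limit. Finally, $V_T/\eta\to_P1$ by Lemma A.6. □

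**3. Exact bandwidth ranges.** Let $\mathcal P_p$ be the class of nondegenerate laws with mean zero and a finite $p$th absolute moment.

THEOREM 3.1. *Let $K$ satisfy Assumption 2.1(ii).*

(i) *If $L_T\to_DN(0,1)$ for some law in $\mathcal P_2$, then $h/\sqrt T\to0$.*

(ii) *For each law in $\mathcal P_2$ with a bounded density, $L_T\to_DN(0,1)$ if and only if $h/\sqrt T\to0$ and $T^{3/2}h\to\infty$.*

(iii) *Let $p\ge2$. Then $L_T\to_DN(0,1)$ for every law in $\mathcal P_p$ if and only if $h/\sqrt T\to0$ and*

$$\liminf_{T\to\infty}T^{\frac32-\frac2{p+1}}h>0\quad\text{when }2\le p<3,\qquad Th\to\infty\quad\text{when }p\ge3.\tag{3.1}$$

PROOF. (i) Suppose that $h/\sqrt T\to\lambda\in(0,\infty]$ along a subsequence. We show that the upper tail of $L_T$ is too heavy. Fix a large $y$ and put $\rho=\min(\lambda,y)$. Constants may depend on $\lambda$, but not on $y$.

Take a bounded function $\chi$ with $E\chi(u_1)=0$ and $Eu_1\chi(u_1)=1$. Let $P_y$ have density $\prod_{t\le T}(1+yT^{-1/2}\chi(u_t))$ with respect to $P$. The second moment of this density is at most $e^{Cy^2}$. Under $P_y$ the errors are i.i.d., with mean $y/\sqrt T$ and variance tending to one.

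We have $k^{-1}E_y|S_k|\le Ck^{-1/2}+yT^{-1/2}$. The central limit theorem and dominated convergence therefore give, for any interval $J$ and $0<\tau\le1$,

$$\frac1{\sqrt T}\sum_{k\le\tau T}\frac{E_y[|S_k|;S_k/\sqrt T\in J]}k\to\int_JQ_\tau(x)\,dx,\qquad Q_\tau(x)=\int_0^\tau\frac{|x|e^{-(x-yr)^2/2r}}{\sqrt{2\pi r^3}}\,dr.\tag{3.2}$$

Here $Q_\tau(x)$ is the probability that Brownian motion with drift $y$ hits $x$ by time $\tau$. Thus $Q_1(x)\le e^{-2y|x|}$ for $x<0$, $Q_{1/3}(x)\ge1/2$ for $0<x\le y/3$, and $\int Q_1\le y+2$.

By exchangeability, $E_yY_t=\sum_{k<t}k^{-1}E_y[S_kK(S_k/h)]$. The same argument applied to the cross terms, as at the start of the proof of Lemma A.4, gives

$$E_yY_t^2\le CT+C\Big(\sum_{k\le T}k^{-1}E_y[|S_k|;|S_k|\le2h]\Big)^2.$$

It follows from (3.2) that

$$E_y\sum_tY_t\ge(c\rho-C/y)T^{3/2},\qquad\max_tE_yY_t^2\le C\rho^2T.$$

By the Paley–Zygmund inequality, $P_y(\sum_tY_t\ge c\rho T^{3/2})\ge c$. The difference $M_T-yT^{-1/2}\sum_tY_t$ is a $P_y$-martingale with second moment at most $C\rho^2T^2$. Hence $P_y(M_T\ge cy\rho T)\ge c$ for large $y$.

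With $Z$ standard normal, we also have

$$\limsup_T\frac{E_yV_T^2}{\rho^2T^2}\le\frac C{\rho^2}\int_0^1P(|\sqrt rZ+yr|\le\lambda)\,dr=:\varepsilon_y^2,$$

and $\varepsilon_y\to0$ as $y\to\infty$. Thus $P_y(L_T\ge cy/\varepsilon_y)\ge c$. The Cauchy–Schwarz inequality gives $P(L_T\ge cy/\varepsilon_y)\ge ce^{-Cy^2}$. For large $y$, this excludes a normal limit.

(ii) Sufficiency is Theorem 2.2. For necessity, by (i), it remains to consider a subsequence along which $T^{3/2}h$ is bounded. For $j>\max(i,n)$, Lemma A.1 gives

$$P(|X_j-X_i|\le h\mid\mathcal F_n)\le Ch\,(j-\max(i,n))^{-1/2}.$$

The sum over $i<j$ and $n<j\le n+\lceil\varepsilon T\rceil$ is at most $C\sqrt\varepsilon\,T^{3/2}h$, which is below $1/2$ for small $\varepsilon$. Conditioning successively on blocks of this length gives $P(V_T=0)\ge2^{-\lceil1/\varepsilon\rceil}$. So $L_T$ has no continuous limit.

(iii) We may assume $p\le3$ when proving sufficiency. Then (3.1) implies $Th\to\infty$ and $b^{p+1}\ge c'T$ for some $c'>0$. Hence $E[|u_1|;|u_1|>\varepsilon b]=o(b^{1-p})=o(b^2/T)$, and Theorem 2.2 applies. Necessity follows from (i) and Examples 4.1 and 4.2. □

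**4. Examples.** The first two examples complete the proof of Theorem 3.1. The third concerns the choice of residuals.

EXAMPLE 4.1. Suppose that $Th\le C_1$ along a subsequence. Let $\alpha=\sqrt2-1$ and $u_t=5C_1(\zeta_t-\alpha)$, where $\zeta_t$ is Bernoulli with mean $\alpha$. The distance from $k\alpha$ to the integers is at least $1/(4k)$. Hence $|S_k|>h$ for $1\le k\le T$, and $V_T=0$ along the subsequence.

EXAMPLE 4.2. Let $2\le p<3$, and suppose that $Th\to\infty$ and $b^{p+1}/T\to0$ along a subsequence. Along it, $b\to\infty$, $b^3=o(T)$ and $b^2h=o(T^{-1/6})$. We construct a fixed law in $\mathcal P_p$ under which a single term dominates $M_T$ with nonvanishing probability.

Let $\mathcal C$ be the class of mean zero laws with finite support in $\sqrt2+\mathbb Q$.

*Claim. For $F\in\mathcal C$ and $\varepsilon>0$, there are arbitrarily large $T$ and laws $F'\in\mathcal C$ with*

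$$\int(1+|x|^p)\,|F'-F|(dx)<\varepsilon,\qquad P_{F'}\big(\big||L_T|-1\big|<\varepsilon\big)>1/5.$$

Apply the claim repeatedly, with $\varepsilon_i\to0$ fast enough. This gives laws $F_i$, sample sizes $T_i\to\infty$ and a limit $F_\infty\in\mathcal P_p$ with $T_i\|F_\infty-F_i\|_{TV}\le1/10$. Under $F_\infty$, we have $P(||L_{T_i}|-1|<\varepsilon_i)\ge1/10$, so the normal limit fails.

We now prove the claim. Let $x_0+\rho\mathbb Z$ be the coarsest lattice carrying $F$. Then $\rho$ is rational and $x_0/\rho$ is a quadratic irrational, so

$$\operatorname{dist}(dx_0,\rho\mathbb Z)\ge c/|d|\qquad\text{for integers }d\ne0.\tag{4.1}$$

Fix a large $\Lambda$; the constants $c,C$ will not depend on it. Put $n=\lceil\Lambda b^2\rceil$. Let $v_0$ be a point of $-(n-1)x_0+\rho\mathbb Z$ nearest to $\Lambda\sqrt n$, and choose $v\in\sqrt2+\mathbb Q$ with $|v-v_0|\le c_0h/T$. The lattice local limit theorem gives

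$$P_F(S_{n-1}=-v_0)\sim\gamma/\sqrt n\qquad\text{for some }\gamma=\gamma(\Lambda)>0.\tag{4.2}$$

Set $\beta=\sqrt n/(2\gamma T)$ and $F'=(1-\beta)F''+\beta\delta_v$. Here $F''$ is obtained by moving mass between two atoms of $F$ so that $F'$ has mean zero. The mass moved is $O(\beta v)=o(n^{-1/2})$. The local limit theorem is uniform over laws with a fixed finite support and weights bounded below. So (4.2) holds for $F''$ too, and point probabilities of $k$-fold sums under $F''$ are at most $C/\sqrt k$. We have $\beta n\to0$ and $\beta v^p\to0$, which gives the first inequality of the claim.

Call a step *large* if it equals $v$. Suppose that $1\le k\le T$, that $|S_k|\le2h$, and that $j$ of these $k$ steps are large. Then $d=k-jn$ satisfies $\operatorname{dist}(dx_0,\rho\mathbb Z)\le3h$. The integers with this property include $0$, and by (4.1) they are at least $c/h$ apart. For $k\le jn$, the probability of $j$ large steps is at most $(e\beta n)^j$. We divide $\Gamma=\sum_{k=1}^TP_{F'}(|S_k|\le2h)$ into four parts.

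- The part with $d=0$ and $j=1$ is asymptotic to $n\beta\gamma/\sqrt n=n/(2T)$.
- The part with $d=0$ and $j\ge2$ is $O((\beta n)^2/\sqrt n)=o(n/T)$.
- If $d<0$, then $j\ge c/(nh)\ge T^{1/6}$. This part is $o(1/T)$.
- As $k$ varies, $k-jn$ is a random walk. Its expected number of visits to any point is at most its expected number of visits to $0$, which is at most $\sum_{j\ge0}(e\beta n)^j\le2$. At a visit to $d>0$, at least $d$ steps are not large. Summing $Cd^{-1/2}$ over the admissible $0<d\le T$ bounds this part by $C\sqrt Th\le Cn/(\Lambda T)$.

Thus $\Gamma\le Cn/T$. Let $M'$ and $V'^2$ be the sums in (2.1) restricted to $u_s\ne v$. These $u_s$ are bounded, and $M'$ is a martingale. Hence

$$EM'^2+EV'^2\le CT(\Gamma+\Gamma^2)\le Cn.\tag{4.3}$$

Now consider pairs with $u_s=v$ and $K_{st}\ne0$. Let $N$ count those with $t-s=n$ and no other large step among $u_s,\dots,u_{t-1}$. Given $j$ and $S_k$, the first step is large with probability $j/k$, which is at most $1/n$ when $d\ge0$. So the expected number of pairs not counted by $N$ is at most $C/\Lambda+o(1)$.

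By (4.2), $EN\to1/2$. Any two of the events counted by $N$ are either disjoint or independent. Therefore

$$P(N=1)\ge EN-E[N(N-1)]\ge EN-(EN)^2\to1/4.$$

A pair counted by $N$ has $X_{t-1}-X_{s-1}=v-v_0$, so $|u_su_tK_{st}|\ge c\Lambda\sqrt n$. Together with (4.3), this proves the claim for large $\Lambda$. □

EXAMPLE 4.3. Let $d_t=\sum_{s=1}^TK_{st}$ and $\widehat u_t=X_t-d_t^{-1}\sum_{s=1}^TK_{st}X_s$. Define $\widehat M_T$, $\widehat V_T$ and $\widehat L_T$ by (2.1) with $\widehat u_t$ in place of $u_t$. We prove the following.

*If the errors are standard normal, $K$ satisfies Assumption 2.1(ii), and $T^{-1/2+\delta}\le h\le T^{-1/6-\delta}$ for some $\delta>0$, then $\widehat L_T\to_P-\infty$.*

This covers the uniform kernel with $h=T^{-3/10}/\log T$, which is admitted in Theorem 2.2 of Gao et al. (2009a).

Put $H_t=\sum_{s=1}^TK_{st}u_s$. Then $\widehat u_t=u_t-e_t$, where $|e_t-H_t/d_t|\le h$. Since $\sum_{s,t}e_se_tK_{st}\le\sum_td_te_t^2$, completing the square gives

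$$\begin{aligned}2\widehat M_T&\le2M_T-\sum_t\frac{H_t^2}{d_t}+h^2\sum_td_t+2K(0)\sum_tu_te_t\\&\le2M_T-\frac12\sum_t\frac{H_t^2}{d_t}+C\sum_t\Big(h^2d_t+h|u_t|+\frac{u_t^2}{d_t}\Big).\end{aligned}\tag{4.4}$$

From any starting point, the expected number of visits in $T$ steps to an interval of length $h$ is at most $C\sqrt Th$. By the Markov property, the number of visits exceeds $j\lceil2C\sqrt Th\rceil$ with probability at most $2^{-j}$. A union bound over intervals covering $[-T,T]$ gives $d^*:=\max_td_t=O_P(\sqrt Th\log T)$.

Counting occupied cells of length $c_0h$ gives $\sum_t1/d_t=O_P(\sqrt T/h)$. Also $\max_tu_t^2=O_P(\log T)$. So the last sum in (4.4) is $O_P(T^{1-\delta}\log T)$. Here $B^2\asymp T^{3/2}h$, so $M_T=O_P(T^{3/4})$.

Next,

$$\sum_tH_t^2\ge\sum_tY_t^2+2\sum_su_s\sum_{t\le s}K_{st}Y_t.$$

The double sum is a martingale with conditional variance at most $d^{*2}\sum_tY_t^2=o_P(B^4)$. By Lemmas A.5 and A.6, $\sum_tH_t^2/d_t$ is therefore at least of order $T/\log T$ in probability. By (4.4), so is $-\widehat M_T$. Since $\widehat V_T^2\le CTd^*\max_t\widehat u_t^4=O_P(T^{3/2})$, the assertion follows. □

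**5. Conclusion and extensions.** We have found necessary and sufficient bandwidth conditions for the normal limit, both for each law with a bounded density and for each moment class. The exponent $5/6$ comes from rare large errors that the walk later retraces almost exactly.

For an individual law without a bounded density, Assumption 2.2(i) is sufficient, but we do not claim that it is necessary. We have not treated errors with infinite variance. Nor have we treated the estimated parameters, linear process regressors and kernels of unbounded support that Wang and Phillips (2012) allow in their narrower bandwidth range.

## APPENDIX

Assumption 2.1 is in force, and from Lemma A.3 onward we are in Case I or Case II. Put $S_0=0$ and

$$P_k(x)=P(|S_k-x|\le h),\qquad\phi_r(x)=\sum_{k=1}^Tk^{-1}E[|S_k|;|S_k-x|\le r].$$

By covering, upper bounds for windows of radius $h$ extend to any fixed multiple of $h$.

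LEMMA A.1. (i) *For $k\ge1$ and $r\ge1$, $\sup_xP(|S_k-x|\le r)\le Cr/\sqrt k$. If $u_1$ has a bounded density, this holds for all $r>0$, and the density of $S_k/\sqrt k$ converges uniformly to the standard normal density.*

(ii) *For all $r>0$, $\phi_r(0)\le Cr$ and $\sup_x\phi_r(x)\le C(1+r)$.*

PROOF. Part (i) consists of the Kolmogorov–Rogozin inequality and the local limit theorem for densities [Petrov (1975), Chapters III and VII].

For $r\le1$, we get $\phi_r(0)\le Cr\sum_kk^{-3/2}$. For $r\ge1$, we get $\phi_r(0)\le\sum_kk^{-1}\min(\sqrt k,Cr^2/\sqrt k)\le Cr$. It remains to bound $\phi_r(x)$ for $r\ge1$ and $|x|\ge2r$. If $|S_k-x|\le r$, one of the two halves of $S_k$ has modulus at least $|x|/4$. Apply Chebyshev's inequality to that half and (i) to the other; for $k=1$, Chebyshev's inequality suffices. This gives

$$P(|S_k-x|\le r)\le Crk^{-1/2}\min(1,k/x^2).$$

Multiply by $2|x|/k$ and sum over $k$. □

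The next lemma takes the place of a local limit theorem at small scales. It bounds the visits to any short interval in terms of returns to the origin. Counting along chains is an idea from Erdős's (1945) solution of the Littlewood–Offord problem, and we combine it with a last exit argument.

LEMMA A.2. *For all $0<h\le1$, $n\ge1$ and $x$,*

$$\sum_{k=0}^n\sqrt{k+1}\,P_k(x)\le C\Big(1+\sum_{k=1}^n(kn)^{1/4}\kappa_k\Big).\tag{A.1}$$

PROOF. Choose $0<a\le c_0$ such that $q=P(u_1>a)$ and $P(u_1<-a)$ are positive. Let $(U_i)$ and $(N_j)$ be independent walks started at zero. Their step laws are those of $u_1$ given $u_1>a$ and given $u_1\le a$, respectively. The step means $\mu>0$ and $-\nu<0$ satisfy $q\mu=(1-q)\nu$. For any interval $J$,

$$P(S_k\in J)=\sum_{i+j=k}w(i,j)P(U_i+N_j\in J),\qquad w(i,j)=\binom{i+j}iq^i(1-q)^j.$$

Stirling's formula gives, for $k=i+j\ge1$,

$$ck^{-1/2}\exp\{-C(i-qk)^2/k\}\le w(i,j)\le Ck^{-1/2}.\tag{A.2}$$

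It is therefore enough to bound $E|\mathcal S|$, where $J$ has length $ah$ and

$$\mathcal S=\{(i,j):i,j\ge0,\ i+j\le n,\ U_i+N_j\in J\}.$$

Since $N$ has negative drift, the event $\mathcal E_1=\{N_j<-a\text{ for all }j\ge1\}$ has positive probability, say $3\theta$. Let $\psi(t)=\sqrt t\,\log^{1/4}(en/t)$, which is increasing on $(0,n]$. For a constant $C_1$ independent of $n$, the event

$$\mathcal E_2=\{|U_k-k\mu|+|N_k+k\nu|\le C_1\psi(k)\text{ for }1\le k\le n\}$$

has probability at least $1-\theta$. To see this, use the Skorokhod embedding to write either centred walk as $\mathsf B(\tau_k)$. Here $\mathsf B$ is Brownian motion and $\tau_k$ has i.i.d. integrable increments. For large $C_2$, with high probability $\tau_k\le C_2k$ for all $k$. The variable $\sup_{0<t\le n}|\mathsf B(C_2t)|/\psi(t)$ is finite by the law of the iterated logarithm at zero, and by scaling its law does not depend on $n$.

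Write $k=i+j$, and note that $i\mu-j\nu=(\mu+\nu)(i-qk)$. On $\mathcal E_2$, every pair with $i,j\ge1$, $k\le n$ and $|U_i+N_j|\le ah$ therefore belongs to

$$\mathcal T=\{(i,j):i,j\ge1,\ k\le n,\ |i-qk|\le C_3\psi(k)\},$$

for a suitable $C_3$. Let $Z$ count the pairs in $\mathcal T$ with $|U_i+N_j|\le ah$. The event $\mathcal E=\mathcal E_1\cap\mathcal E_2\cap\{Z\le EZ/\theta\}$ has probability at least $\theta$.

Call $(i,j)$ *good* if the shifted walks $(U_{i+\cdot}-U_i,\,N_{j+\cdot}-N_j)$ satisfy $\mathcal E$. This is independent of whether $(i,j)\in\mathcal S$. So the expected number of good points in $\mathcal S$ is at least $\theta E|\mathcal S|$.

The steps of $U$ exceed $a$, so $\mathcal S$ has at most one point for each $j$. Take the good point $(i,j)\in\mathcal S$ with the smallest $j$, if there is one. Any other good point $(i',j')\in\mathcal S$ has $j'>j$. Then $N_{j'}-N_j<-a$, which forces $i'>i$. Hence $(i'-i,j'-j)$ is counted by the shifted version of $Z$. There are thus at most $1+EZ/\theta$ good points in $\mathcal S$, and $E|\mathcal S|\le C(1+EZ)$.

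On $\mathcal T$, (A.2) gives $w(i-1,j)\ge ck^{-1/2}\exp\{-C\sqrt{\log(en/k)}\}\ge c(kn)^{-1/4}$. Also,

$$\kappa_k\ge cP(u_1>a,|S_k|\le ah)=cq\sum_{i+j=k,\ i\ge1}w(i-1,j)P(|U_i+N_j|\le ah).$$

It follows that $EZ\le C\sum_{k\le n}(kn)^{1/4}\kappa_k$. □

LEMMA A.3. *The following hold uniformly in $x$.*

(a) *$c\sqrt Th\le G\le C\sqrt T(1+h)$, and $G_{\lfloor T/m\rfloor}\ge cG/m$ for each fixed $m$. In Case II, $G\asymp\sqrt Th$.*

(b) *$\sum_{k=1}^T\sqrt k\,P_k(x)\le C\sqrt TG$.*

(c) *$\sum_{k=j}^TP_k(x)\le C\{(j+1)^{-1/2}+G\}$ for $j\ge0$.*

(d) *In Case I, $\sum_{k=0}^TP_k(x)\le C\{(1+|x|)^{-1}+G\}$. If also $h\le1$, then $\phi_h(x)\le C(1+G)(1+|x|)^{-1/2}$.*

*In particular, $h^2=o(G)$, $G=o(T)$ and $B\to\infty$. In Case I, $\sqrt TG\to\infty$.*

PROOF. The upper bound on $G$ follows from Lemma A.1 after conditioning on $u_1$. In Case II, that lemma gives $P_k(x)+\kappa_k\le Ch/\sqrt k$ for all $k\ge1$, and $\kappa_k\ge ch/\sqrt k$ for large $k$. This proves (a)–(c) in Case II. We turn to Case I.

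Suppose first that $h>1$. Let $N$ count the $s\le T$ with $u_s>a$ and $|X_{s-1}|\le2\sqrt T$, where $a$ is as in Lemma A.2. Then $EN\ge cT$. Cover $[-2\sqrt T,2\sqrt T]$ by at most $C\sqrt T/h$ cells of length $c_0h$. At least $cN^2h/\sqrt T-N$ pairs of the counted positions share a cell. Hence $TG\ge EW\ge cT^{3/2}h-CT$, and so $G\ge c\sqrt Th$. Parts (b)–(d) now follow from $P_k(x)\le Ch/\sqrt{k+1}$.

Now let $h\le1$. The right side of (A.1), with $n=T$, is at most $C(1+\sqrt TG)$. Integrating over $|x|\le3\sqrt T$ gives $Th\le C(1+\sqrt TG)$. Since $Th\to\infty$, we obtain $G\ge c\sqrt Th$ and (b). For $1\le j\le T$, (A.1) also gives

$$\sum_{j\le k<2j,\ k\le T}P_k(x)\le Cj^{-1/2}+C\sum_{k\le\min(2j,T)}(k/j)^{1/4}\kappa_k.$$

Summing over $j,2j,4j,\dots$ proves (c).

For (d), we may assume $|x|\ge2$. Let $j\ge2$ be a power of two, and let $j\le k<2j$. Divide the $k$ steps into four runs of length at most $j/2$. If $|S_k-x|\le h$, one run has a sum of modulus at least $|x|/8$. By exchangeability,

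$$P_k(x)\le4P\Big(\max_{i\le j/2}|S_i|\ge|x|/8,\ |S_k-x|\le h\Big).$$

Condition on $\mathcal F_{j/2}$, and use (c) and Kolmogorov's inequality. Together with (c) itself, this gives

$$\sum_{j\le k<2j,\ k\le T}P_k(x)\le C\min(1,j/x^2)(j^{-1/2}+G).$$

The same bound holds for $j=1$ by Chebyshev's inequality. Sum it over $j\le x^2$, and use (c) for $k\ge x^2$, to get the first part of (d). Multiply it by $2|x|/j$ and sum over all $j$ to get the second.

Finally, let $n=\lfloor T/m\rfloor$. Part (b) applies with $n$ in place of $T$, and gives $\sup_x\sum_{n/2\le k\le n}P_k(x)\le CG_n$. By conditioning on the initial steps, the same bound holds for any later run of that length. Conditioning on $u_1$ then gives $G-G_n\le CmG_n$. □

Write $Y_t^2=D_t+2R_t$, where $R_t=\sum_{s<s'<t}u_su_{s'}K_{st}K_{s't}$.

LEMMA A.4. *Uniformly in $t$, $EY_t^2=G_{t-1}+O(h^2)$. Moreover,*

$$\sum_{t,t'}|EY_tY_{t'}|=o(T^2G),\qquad E\Big|\sum_tR_t\Big|+E\max_t|R_t|=o(B^2).$$

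PROOF. We use the identity $E[u_1\mid S_k]=S_k/k$. In a term of $R_t$, the kernel factors depend only on the independent sums $u_s+\dots+u_{s'-1}$ and $u_{s'}+\dots+u_{t-1}$. Their product vanishes unless both sums have modulus at most $2h$. Conditioning on these sums gives $|ER_t|\le C\phi_{2h}(0)^2\le Ch^2$, which proves the first assertion.

For $r=1,2$, let $Z_t=\sum_I\prod_{s\in I}u_sK_{st}$, where $I$ runs over the $r$-element subsets of $\{1,\dots,t-1\}$. Thus $Z_t=Y_t$ for $r=1$, and $Z_t=R_t$ for $r=2$. Consider the term of $EZ_tZ_{t'}$, $t\le t'$, indexed by $(I,I')$. The times in $I\cup I'\cup\{t,t'\}$ cut the errors into at most $2r+1$ independent segments. The kernel factors depend only on the segment sums. The remaining factors are the first errors of the segments, each raised to the power $0$, $1$ or $2$.

We condition on the segment sums, take absolute values, and sum over the segment lengths. There are boundedly many orderings of the times, and at most $T$ choices for the first time.

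Suppose that $I\cup\{t\}$ meets $I'\cup\{t'\}$. A nonzero kernel product then forces all segment sums to have modulus at most $4h$. A segment with power $1$ contributes at most $\phi_{4h}(0)\le Ch\le C\sqrt G$. A segment with power $0$ or $2$ contributes at most $C(1+G)$, by Lemma A.3(c). The powers add up to $2r$, and only a segment starting at $t$ can have power $0$. These terms total at most $CT(1+G)^{r+1}$.

Suppose instead that the two sets are disjoint. The segment starting at $t$ has power $0$, and the other $2r$ segments have power $1$. When the kernel product is nonzero, the sum $z$ of the segment starting at $t$ is within $h$ of $X_{t'-1}-X_{t-1}$. Every other segment sum is then within $3h$ of $0$, $z$ or $-z$. Writing $\phi=\phi_{3h}$, we conclude that

$$\sum_{t,t'}|EZ_tZ_{t'}|\le CT(1+G)^{r+1}+CT^2h^{2r}+CT\Phi_r,\qquad\Phi_r=\sum_{k=1}^TE[\phi(S_k)^{2r}+\phi(-S_k)^{2r}].\tag{A.3}$$

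In Case I, it suffices to show that (A.3) is $o(T^2G^r)$ for $r=1,2$. Lemma A.3 handles the first two terms. For the third, we may assume that $G\to\infty$ or that $G$ is bounded. If $G\to\infty$, then $\Phi_r\le CT(1+h)^{2r}=o(TG^r)$.

If $G$ is bounded, then $h\to0$. Partition the line into intervals $J$ of length $h$. By Lemma A.3(c), $\sum_kP(\pm S_k\in J)=O(1)$ uniformly in $J$. By bounded overlap and Lemma A.1, for each integer $i$,

$$\sum_{J:\,J\cap[i,i+1]\ne\emptyset}\ \sup_J\phi\le C\phi_5(i)\le C.$$

Bounding the other three factors of $\phi$ by Lemma A.3(d) gives $\Phi_2=O(\sum_i(1+|i|)^{-3/2})=O(1)$. Hence $\Phi_1=O(\sqrt T)$. Both bounds suffice, because $\sqrt TG\to\infty$.

In Case II, $\phi(x)\le Ch(1+|x|)$. So $\Phi_1\le CT^2h^2=o(TG)$, and (A.3) with $r=1$ is $o(T^2G)$. For $R_t$ no cancellation is needed, since

$$E|R_t|\le C\Big(\sum_{k\le T}E[|u_1|;|S_k|\le2h]\Big)^2\le CG^2=o(G).\qquad\square$$

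LEMMA A.5. *Let $\mathcal G$ be generated by the sums of the errors over consecutive blocks that partition $\{1,\dots,T\}$ and have maximal length $o(T)$. Then*

$$E|W-E[W\mid\mathcal G]|=o(B^2),\qquad E\max_tD_t=o(B^2),\qquad B^2/W=O_P(1).$$

PROOF. In Case I, let $A=\varepsilon_T\min(b,\sqrt T)$. Take $\varepsilon_T\to0$ so slowly that $A\to\infty$ and $TE[|u_1|;|u_1|>A]=o(b^2)$. This is possible by Assumption 2.2(i). In Case II, let $A=\sqrt b$. In both cases $A^2(1+G)=o(B^2)$.

Put $w_{st}=u_s^2I(|u_s|\le A)K_{st}^2$ and $\widetilde W=\sum_{s<t}w_{st}$. Then

$$E(W-\widetilde W)\le CT\,E\Big[u_1^2I(|u_1|>A)\sum_{k=0}^TP_k(-u_1)\Big]=o(B^2).\tag{A.4}$$

In Case I this follows from Lemma A.3(d). In Case II the term $k=0$ vanishes, and the rest of the inner sum is at most $CG$.

Let $\Sigma(d)$ be the sum of $Ew_{st}w_{s't'}$ over those $s<t$ and $s'<t'$ for which $\{s,t\}$ and $\{s',t'\}$ are at distance at most $d$. We claim that, uniformly in $1\le d\le T$,

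$$\Sigma(d)\le\big(C\sqrt{d/T}+o(1)\big)B^4.\tag{A.5}$$

Up to symmetry, there are four configurations.

*A common first or last time.* If $s=s'$ and $t\le t'$, condition on $\mathcal F_{t-1}$ and sum over $t'$. If $t=t'$ and $s'<s$, condition on $u_s,\dots,u_{t-1}$ and sum over $s'$. By Lemma A.3(c), these terms total at most $CB^2A^2(1+G)=o(B^4)$.

*Separated pairs, $t\le s'$.* The two factors are independent, and the total is at most $B^2(d+1)G\le2B^4d/T$.

*Nested pairs, $s<s'<t'<t$.* Condition on $u_s$ and on $u_{s'},\dots,u_{t'-1}$. The other errors between $s$ and $t$ form two runs, of total length $k\ge1$, one of which has length at most $d$. For each $k$, there are at most $2(\min(d,k)+1)\le4\sqrt{dk}$ choices of the two lengths. By Lemma A.3(b), the total is at most $CB^2\sqrt{dT}\,G=CB^4\sqrt{d/T}$.

*Crossing pairs, $s<s'<t<t'$.* Condition on $u_s$ and $u_{s'}$. The remaining errors form three runs, of lengths $k_1=s'-s-1$, $k_2=t-s'-1$ and $k_3=t'-t$, with $\min_ik_i\le d$. Their independent sums must satisfy

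$$S^{(1)}+S^{(2)}\in J,\qquad S^{(2)}+S^{(3)}\in J',$$

where $J$ and $J'$ have length $2h$ and depend only on the values of $u_s$ and $u_{s'}$.

In Case I we bound the sum of these probabilities uniformly in $J$ and $J'$, allowing all $k_i\ge0$. By symmetry we may assume $k_1\le k_3$, so that $\min(k_1,k_2)\le d$. By Lemma A.3(c), summing over $k_3\ge k_1$ gives a factor $C\{(k_1+1)^{-1/2}+G\}$. For fixed $k=k_1+k_2$, the sum of this factor over $k_1$ is at most $C\sqrt{k+1}(1+G\sqrt d)$. Lemma A.3(b) and $\sqrt TG\to\infty$ now bound the total by

$$CT^{3/2}G(1+G\sqrt d)=\big(o(1)+C\sqrt{d/T}\big)B^4.$$

In Case II we use $k_3\ge1$. Summing over $k_3$ gives a factor $CG$, and summing over $k_3\le d$ gives a factor $CG\sqrt{d/T}$. Treat $k_3\le d$ and $\min(k_1,k_2)\le d$ separately, and apply Lemma A.3(b). The terms with $k_1+k_2\ge1$ then total at most $CB^4\sqrt{d/T}$. Those with $k_1=k_2=0$ total at most

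$$CTG\,E[u_1^2u_2^2;|u_2|\le A,|u_1+u_2|\le h]\le CB^2A^2h=o(B^4).$$

This proves (A.5).

Let $W_i$ be the sum of the $w_{st}$ with $s$ or $t$ in the $i$th block. By (A.5), $\sum_iEW_i^2=o(B^4)$. Together with (A.4), this gives $E\max_tD_t=o(B^2)$.

The Efron–Stein inequality states that $\operatorname{Var}F\le\sum_iE(F-F_i)^2$, where $F$ is a function of independent variables and $F_i$ does not depend on the $i$th [Boucheron, Lugosi and Massart (2013), Theorem 3.1]. Given $\mathcal G$, the blocks are independent, and $\widetilde W-W_i$ does not depend on the $i$th block. Hence

$$E\operatorname{Var}(\widetilde W\mid\mathcal G)\le\sum_iEW_i^2=o(B^4).$$

With (A.4), this proves the first assertion.

Lemma A.3(a) and (A.4) give $E\widetilde W\ge cB^2$, and (A.5) gives $E\widetilde W^2=\Sigma(T)\le CB^4$. By the Paley–Zygmund inequality, $P(W\ge cB^2)\ge c$, where $c$ depends only on $K$ and the error law. For fixed $m$, our hypotheses remain true when $T$ is replaced by $\lfloor T/m\rfloor$ and $h$ is unchanged. Apply the last bound to $m$ disjoint subsamples of that length, and use Lemma A.3(a). This gives $\limsup_TP(W<cB^2/m^2)\le(1-c)^m$. Now let $m\to\infty$. □

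LEMMA A.6. *Each of $V_T^2$, $\sum_tY_t^2$ and $\sum_tY_t^2u_t^2$ equals $W+o_P(B^2)$. Moreover, $E\max_tY_t^2u_t^2=o(B^2)$.*

PROOF. Lemma A.4 gives the assertion about $\sum_tY_t^2$. Let $a_t$ be either $D_t/B^2$ or $Y_t^2/B^2$. These weights are nonnegative and predictable. By Lemmas A.4 and A.5, $E\sum_ta_t\le C$ and $E\max_ta_t\to0$. For $\lambda>0$, put $e(\lambda)=E[u_1^2;|u_1|>\lambda]$. Then

$$E\max_ta_tu_t^2\le\lambda^2E\max_ta_t+Ce(\lambda),$$

which proves the last assertion.

It remains to show that $\sum_ta_t(u_t^2-1)\to_P0$. With probability tending to one, we may replace $a_t$ by $a_tI(a_t\le\delta)$. Split $u_t^2$ according to whether $|u_t|\le\lambda$, and centre both parts. The first resulting martingale has variance at most $C\lambda^4\delta$. The second has $L^1$ norm at most $Ce(\lambda)$. Let $\delta\to0$ and then $\lambda\to\infty$. □

PROOF OF THEOREM 2.1. By Lemma A.3(a), $EV_T^2=\sum_tG_{t-1}\asymp B^2\ge cT^{3/2}h$. By Lemma A.4, $EM_T^2=\sum_tEY_t^2=EV_T^2+O(Th^2)$, and $Th^2=o(B^2)$. The remaining assertions follow from Lemmas A.5 and A.6. □
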